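\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{Entrance from the point at infinity\\ for time-changed L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"oring and Kyprianou showed that solutions of stable-driven SDEs can enter the real line from infinity while oscillating between its two ends, and gave integral tests for this to happen. Such solutions are time-changed stable processes. We give a necessary and sufficient condition for entrance from the point at infinity for an arbitrary L\'evy process on $\R^d$, run at an arbitrary continuous positive speed. In dimension one we also determine the direction of entrance. The condition is explicit in terms of the characteristic exponent whenever the resolvent is non-singular or the speed is locally regular. We identify exactly those L\'evy processes for which it is an integral test. The Cauchy process is not one of them, and the published test for that case needs an additional local condition.

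The proofs use a uniform estimate for the Green operator of a recurrent L\'evy process and a dyadic monotonicity property of characteristic exponents. The latter also answers a question of Takeda and Yano.
\end{abstract}

\tableofcontents

\section{Introduction}

Feller's boundary theory \cite{Fel} says when a one-dimensional diffusion can be started from an end of its state space. For $dZ_t=\sigma(Z_t)\,dB_t$ the answer is an integral test: $+\infty$ is an entrance boundary exactly when $\int^\infty x\,\sigma(x)^{-2}dx<\infty$. D\"oring and Kyprianou \cite{DK} asked the same question for
\begin{equation}\label{SDE}
 dZ_t=\sigma(Z_{t-})\,dX_t,
\end{equation}
where $X$ is $\alpha$-stable. They found a kind of entrance that diffusions do not have. The two ends of the line act as a single point, and the solution leaves that point by jumping back and forth across the origin. According to \cite[Theorem 2.2]{DK}, for two-sided jumps this occurs if and only if
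\begin{equation}\label{DKtest}
 \int_\R\sigma(y)^{-\alpha}|y|^{\alpha-1}dy<\infty\quad(1<\alpha<2),\qquad
 \int_\R\sigma(y)^{-1}\log|y|\,dy<\infty\quad(\alpha=1).
\end{equation}
Their proofs rest on self-similarity and spatial inversion.

The solution of \eqref{SDE} is $X$ run at speed $\sigma^\alpha$, so the question makes sense for every L\'evy process. Entrance from $+\infty$ on the state space $(-\infty,+\infty]$ has since been studied by Foucart, Li and Zhou \cite{FLZ} in the spectrally positive case and by Baguley, D\"oring and Shi \cite{BDS} in general. It requires descending ladder heights of finite mean, and so does not include oscillating entrance. For the two-sided point we know of no result beyond the stable case. The closest work is that of Wang, who links the first test in \eqref{DKtest} to strong ergodicity \cite{W1}, and gives a sufficient integral test for strong ergodicity when $X$ is symmetric and has local times \cite{W2}.

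Here we settle entrance from the point at infinity for all L\'evy processes in all dimensions. One would hope for an integral test like \eqref{DKtest} in every case. This turns out to be false, and we find precisely when it is true. In particular, the second test in \eqref{DKtest} is not sufficient under the hypotheses of \cite{DK}. We do not revisit the state space $(-\infty,+\infty]$, nor explosion, for which see \cite{BDK}.

\section{Main results}

Let $X$ be a L\'evy process on $\R^d$ with laws $\PP_x$, semigroup $P_t$, resolvent $U_q$, L\'evy measure $\Pi$ and exponent $\Psi$, so that $\E_0[e^{i\lambda\cdot X_t}]=e^{-t\Psi(\lambda)}$. We write $U=U_1$ and regard it also as a probability measure: $Uh(x)=\int h(x+y)U(dy)$. The closed ball of radius $r$ about $0$ is $B_r$, and $\|\cdot\|$ is the supremum norm. The non-zero, non-negative elements of $C_c=C_c(\R^d)$ form $C_c^+$, and $C_0$ consists of the continuous functions vanishing at infinity. Positive constants $C,c$ may change from line to line.

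For $u\in C_b$ and $g$ continuous, $Lu=g$ means that $u(X_t)-\int_0^tg(X_s)ds$ is a local martingale under every $\PP_x$. On $C_b^2$, $L$ is the usual generator.

\begin{assumption}
The function $w:\R^d\to(0,\infty)$ is continuous.
\end{assumption}

The process of interest, with laws ${\rm P}_x$, is
\[
 Z_t=X_{\tau_t},\qquad \tau_t=\inf\Big\{s>0:\int_0^sw(X_u)\,du>t\Big\},\qquad t<\int_0^\infty w(X_u)\,du.
\]
For stable $X$ and $w=\sigma^{-\alpha}$ it is the weak solution of \eqref{SDE}; see \cite[Proposition 2.1]{DK}.

\subsection{Entrance from infinity}

Let $E=\R^d\cup\{\infty\}$ be the one-point compactification. For $d=1$ the added point is called $\pm\infty$ in \cite{DK}.

\begin{defn}
We call $\infty$ an \emph{entrance point} if $Z$ does not explode and there is a conservative Feller process on $E$ which has law ${\rm P}_x$ when started at $x\in\R^d$, and for which $\infty$ is not absorbing.
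\end{defn}

Such an extension is unique, because $\R^d$ is dense in $E$. As for any Feller process, ${\rm P}_x$ then converges weakly to ${\rm P}_\infty$ on the Skorokhod space \cite[Theorem 4.2.5]{EK}. We need one condition on $X$ and one on $w$.
\begin{itemize}
\item[(A)] $X$ is recurrent, $\Psi$ vanishes only at $0$, and either $d=2$, or $d=1$ and $\E_0[X_1^2]=\infty$.
\item[(P)] There are $u\in C_0$ and $g\in C_c$ such that $Lu=g-w$.
\end{itemize}
Thus (P) asks that the equation $Lu=-w$ can be solved outside a compact set by a function vanishing at infinity. For recurrent $X$ on $\R$, let $m_+$ and $m_-$ be the means of the ascending and descending ladder height processes. Their finiteness can be read off from the L\'evy triplet \cite{DM}.

\begin{theorem}\label{main}
For every L\'evy process $X$ on $\R^d$, $\infty$ is an entrance point if and only if {\rm(A)} and {\rm(P)} hold. Under {\rm(A)}, for any $k\in C_c^+$ with $k\le1/2$, condition {\rm(P)} is equivalent to
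\begin{equation}\tag{K}
 \lim_{r\to\infty}\sup_{x\in\R^d}\E_x\Big[\int_0^\infty e^{-\int_0^tk(X_s)ds}\,w(X_t)\1_{(|X_t|>r)}\,dt\Big]=0.
\end{equation}
If $\infty$ is an entrance point, then ${\rm P}_\infty$-almost surely $Z_t\in\R^d$ for all $t>0$, and $Z$ behaves as in Table \ref{T1}.
\end{theorem}

\begin{table}[h]\centering\small
\caption{Entrance from the point at infinity}\label{T1}
\begin{tabular}{|l|l|l|c|}\hline
Driving process&Entrance&Behaviour as $t\downarrow0$&Proof\\\hline\hline
transient, or $\Psi(\lambda)=0$ for some $\lambda\ne0$&never&&\S\ref{impossible}\\
$d=1$, finite variance&never&&\S\ref{impossible}\\\hline
(A), $d=1$, $m_-<\infty$&iff (P)&$Z_t\to+\infty$&\S\ref{possible}\\
(A), $d=1$, $m_+<\infty$&iff (P)&$Z_t\to-\infty$&\S\ref{possible}\\
(A), $d=1$, $m_+=m_-=\infty$&iff (P)&$\liminf Z_t=-\infty$, $\limsup Z_t=+\infty$&\S\ref{possible}\\
(A), $d=2$&iff (P)&$|Z_t|\to\infty$&\S\ref{possible}\\\hline
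\end{tabular}
\end{table}

\subsection{Explicit tests}

Under (A) define
\begin{equation}\label{defa}
 a(x)=\frac1{(2\pi)^d}\int_{B_1}\Re\frac{1-e^{i\lambda\cdot x}}{\Psi(\lambda)}\,d\lambda .
\end{equation}
This is the recurrent potential kernel with its high frequencies removed. We shall see that the integral converges absolutely. We call $X$ \emph{non-singular} if $U$ is not singular with respect to Lebesgue measure. We call $w$ \emph{moderate} if $w(x+y)\le Cw(x)$ for all $x\in\R^d$ and $y\in B_1$.

\begin{theorem}\label{explicit}
Assume {\rm(A)}, and that $X$ is non-singular or $w$ is moderate. Then $\infty$ is an entrance point if and only if
\begin{gather}
 \int\big(1+|a(-y)|\big)w(y)\,dy<\infty,\tag{T1}\\
 \lim_{|x|\to\infty}\int\big(a(x)-a(x-y)\big)w(y)\,dy=0,\tag{T2}\\
 \lim_{|x|\to\infty}Uw(x)=0.\tag{T3}
\end{gather}
The hypothesis cannot be dropped: for every singular $X$ satisfying {\rm(A)} there is a $w$ which satisfies {\rm(T1)--(T3)} and for which $\infty$ is not an entrance point.
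\end{theorem}

In many cases the three conditions reduce to one. Call $X$ \emph{balanced} if $a(y)\le C(1+|a(-y)|)$ for all $y$. Symmetric processes are balanced. Put
\[
 J(w)=\int_{B_1}\Big(\int_{\R^d}(1-\cos\lambda\cdot y)\,w(y)\,dy\Big)\Re\frac1{\Psi(\lambda)}\,d\lambda .
\]

\begin{theorem}\label{test}
Under the assumptions of Theorem \ref{explicit}, the following hold.
\begin{itemize}
\item[(i)] $J(w)<\infty$ and {\rm(T3)} together imply that $\infty$ is an entrance point. Condition {\rm(T3)} follows from $J(w)<\infty$ if $w$ is moderate or $U$ has a bounded density.
\item[(ii)] The two conditions are also necessary if $X$ is balanced, or if $w(-y)\le Cw(y)$ for all $y$.
\item[(iii)] If $d=2$, then $X$ is always balanced.
\end{itemize}
\end{theorem}

For example, let $w(y)\asymp(1+|y|)^{-\beta}$ and let $X$ be any L\'evy process. Then $\infty$ is an entrance point if and only if (A) holds, $\beta>d$ and
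\[
 \int_{B_1}|\lambda|^{\beta-d}\,\Re\frac1{\Psi(\lambda)}\,d\lambda<\infty .
\]
Indeed, the inner integral in $J(w)$ is comparable to $|\lambda|^{\beta-d}$ if $d<\beta<d+2$. For larger $\beta$ both tests are satisfied, by (F2) below.

The next theorem delimits the scope of integral tests.

\begin{theorem}\label{sharp}
Assume {\rm(A)}. The following are equivalent.
\begin{itemize}
\item[(i)] There is a Borel measure $\mu$ such that, for every $w$, $\infty$ is an entrance point if and only if $\int w\,d\mu<\infty$.
\item[(ii)] $X$ is balanced and $U$ has a bounded density.
\end{itemize}
In that case the test is $J(w)<\infty$.
\end{theorem}

\subsection{Stable jump diffusions}

Let $d=1$, $\Psi(\lambda)=|\lambda|^\alpha e^{i\pi\alpha(1/2-\rho)\operatorname{sgn}\lambda}$ and $w=\sigma^{-\alpha}$. For $\alpha=1$ we allow every $\rho\in(0,1)$. Write $I(A)=\int_A\sigma(y)^{-\alpha}|y|^{\alpha-1}dy$.

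\begin{cor}\label{stable}
Table \ref{T2} gives necessary and sufficient conditions for $\infty$ to be an entrance point, where
\begin{equation}\label{local}
 \lim_{|x|\to\infty}\int_{-1}^1\sigma(x+y)^{-1}\log\frac1{|y|}\,dy=0
\end{equation}
is the extra condition for $\alpha=1$.
\end{cor}

\begin{table}[h]\centering\small
\caption{The stable case}\label{T2}
\begin{tabular}{|c|c|l|l|}\hline
$\alpha$&Jumps&Condition&Entrance\\\hline\hline
$<1$ or $=2$&&never&\\\hline
$1$&both signs&$\int\sigma(y)^{-1}\log(2+|y|)\,dy<\infty$ and \eqref{local}&oscillating\\\hline
&both signs&$I(\R)<\infty$&oscillating\\
$(1,2)$&positive&$I(\R_+)<\infty$ and $\lim_{r\to\infty}r^{\alpha-1}\int_{-\infty}^{-r}\sigma^{-\alpha}=0$&from $+\infty$\\
&negative&$I(\R_-)<\infty$ and $\lim_{r\to\infty}r^{\alpha-1}\int_r^\infty\sigma^{-\alpha}=0$&from $-\infty$\\\hline
\end{tabular}
\end{table}

The test $I(\R)<\infty$ is that of \cite{DK}. The last two rows describe Feller extensions to $E$ whose paths do not oscillate.

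The row $\alpha=1$ corrects \cite[Theorem 2.2]{DK}. If $\inf\sigma>0$, then \eqref{local} follows from the integral test by the Cauchy--Schwarz inequality. In general it does not. Let $s_n$ be a continuous probability density supported in $[n-e^{-n^2},n+e^{-n^2}]$, and let
\[
 \sigma(y)^{-1}=(1+y^2)^{-1}+\sum_{n\ge1}n^{-2}s_n(y).
\]
The second test in \eqref{DKtest} holds, but the integral in \eqref{local} is at least $1$ at every $x=n$. By Theorem \ref{sharp}, no other integral test can take its place.

\subsection{Proof strategy}

\emph{(i) Soft killing.} A general $X$ need not hit points. We therefore kill it at a compactly supported rate $k$ and study the resulting Green operator $G$. These are the operators of Neveu \cite{Nev}, and (K) is a Green-tightness condition of the kind used in gauge theorems \cite{Chen}.

\emph{(ii) A uniform estimate.} Up to a bounded error, a smoothed version of the kernel of $G$ equals $a(x)+a(-z)-a(x-z)$. This mirrors the classical formula for a lattice walk killed at $0$. It implies that potentials have a limit at infinity, except in the one-dimensional finite variance case. That dichotomy, and the use of subadditivity, belong to the classical theory \cite{Spi,Orn,PS}; see also \cite{TY}. We prove the form we need, which assumes no regularity.

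\emph{(iii) Resolvents.} Under (K) the resolvent of $Z$ factors through $G$, and so extends to $E$. The same estimate shows that $Z$ cannot jump from $\infty$ into a compact set, which gives strong continuity.

\section{Killed potentials of recurrent L\'evy processes}\label{killed}

In this section and the next, $X$ is recurrent and $\Psi$ vanishes only at $0$. We use two standard consequences of the Chung--Fuchs theory \cite{CF}; see also \cite[\S\S35, 37]{Sato}.

\begin{itemize}
\item[(F1)] From any starting point, $X$ visits every non-empty open set at arbitrarily large times, and $\int_0^\infty f(X_t)dt=\infty$ almost surely for $f\in C_c^+$.
\item[(F2)] $d\le2$, and $|\Psi(\lambda)|\ge c|\lambda|^2$ on $B_1$.
\end{itemize}
For (F1), note that $U$ has characteristic function $1/(1+\Psi)$, so its support generates a dense subgroup. For (F2), note that no projection of $X$ is a pure drift: recurrence would force that drift to vanish, giving a zero of $\Psi$. Thus $X$ is genuinely $d$-dimensional and $\Re\Psi(\lambda)\ge c|\lambda|^2$ near $0$.

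By (F1), $Z$ does not explode, and $Uf>0$ everywhere for $f\in C_c^+$. Moreover,
\begin{equation}\label{liouville}
 \text{if $v\in C_b$ and $P_tv=v$ for all $t$, then $v$ is constant,}
\end{equation}
because the bounded martingale $v(X_t)$ converges.

For continuous $\ell\ge0$, not identically zero, set
\[
 G_\ell h(x)=\E_x\Big[\int_0^\infty e^{-\int_0^t\ell(X_s)ds}h(X_t)\,dt\Big].
\]
Then $G_\ell\ell=1$ by (F1). If $h\ge0$ is continuous, then $G_\ell h$ is lower semicontinuous by Fatou's lemma. Differentiating $\exp(-\int_0^s\ell(X_u)du-\int_s^t\ell'(X_u)du)$ in $s$ and using the Markov property gives, for $h\ge0$,
\begin{equation}\label{res}
 G_\ell h+G_\ell(\ell\,G_{\ell'}h)=G_{\ell'}h+G_\ell(\ell'\,G_{\ell'}h).
\end{equation}
In particular,
\begin{equation}\label{compare}
 G_\ell h\le\|G_{\ell'}h\|\,(1+G_\ell\ell').
\end{equation}
Integration by parts and localisation give the Feynman--Kac formula
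\begin{equation}\label{FK}
 u\in C_b,\quad Lu=g,\quad G_\ell|g|<\infty\qquad\Longrightarrow\qquad u=G_\ell(\ell u-g).
\end{equation}
Conversely, if $h$ and $u=G_\ell h$ are continuous and $G_\ell|h|$ is bounded, then $Lu=\ell u-h$.

Fix $k\in C_c^+$ with $k\le1/2$, and write $G=G_k$. Taking $\ell'=1$ in \eqref{res}, first for bounded $h\ge0$ and then by monotone convergence, we obtain
\begin{equation}\label{GU}
 Gh=Uh+G\big((1-k)Uh\big),\qquad\text{so that}\qquad \max\big(Uh,\tfrac12GUh\big)\le Gh\le Uh+GUh .
\end{equation}

\begin{lemma}\label{cont}
If $f\in C_c$, then $Gf\in C_b$.
\end{lemma}
\begin{proof}
The function $h=(1-k)Uk$ is continuous and strictly positive, and $Gh=1-Uk\in C_b$ by \eqref{GU}. We may assume $0\le f\le h$. The non-negative functions $Gf$ and $G(h-f)$ are lower semicontinuous and their sum is in $C_b$. Hence both are in $C_b$.
\end{proof}

Write $h^r=h\1_{B_r^c}$ and $h_z=h(\cdot-z)$. Let $\K$ be the set of continuous $h$ with $\|G|h^r|\|\to0$ as $r\to\infty$. Condition (K) says that $w\in\K$. For $h\in\K$, the function $G|h|$ is bounded and $Gh$ is a uniform limit of functions $Gf$ with $f\in C_c$.

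\section{Fundamental estimates}\label{estimates}

\subsection{The Green operator and the potential kernel}

Let $\varphi$ be the convolution of $(1+|x|^2)^{-(d+3)/2}$ with an even, non-negative Schwartz function whose Fourier transform is supported in $B_1$, normalised so that $\int\varphi=1$. Then $\varphi$ is even, and
\[
 \varphi(x)\asymp(1+|x|)^{-d-3},\qquad|\nabla\varphi|\le C\varphi,\qquad\supp\hat\varphi\subset B_1,\qquad\hat\varphi(\lambda)=1+O(|\lambda|^2).
\]
For $q\ge0$ define
\begin{equation}\label{bq}
 b_q(x)=\frac1{(2\pi)^d}\int\Big[(1-\cos\lambda\cdot x)\Re\frac1{q+\Psi(\lambda)}+\sin(\lambda\cdot x)\Im\frac1{q+\Psi(\lambda)}\Big]\hat\varphi(\lambda)\,d\lambda,
\end{equation}
and let $b=b_0$. For $q>0$, Fourier inversion gives $b_q=u_q(0)-u_q$, where $u_q=U_q\varphi$.

Since $\Re\Psi\ge0$, we have $|q+\Psi|\ge|\Psi|$ and $|\Im(q+\Psi)^{-1}|\le|\Im\Psi^{-1}|$. By (F2) and Proposition \ref{fourier} in the Appendix, $|\lambda|^2/|\Psi|$ and $|\lambda|\,|\Im\Psi^{-1}|$ are integrable on $B_1$. Hence \eqref{defa} and \eqref{bq} converge absolutely, and
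\begin{equation}\label{crude}
 |\nabla b_q(x)|\le C(1+|x|)\quad\text{uniformly in }q\ge0,\qquad b_q\to b\quad\text{as }q\downarrow0 .
\end{equation}
The function $(\hat\varphi-\1_{B_1})/\Psi$ is bounded and has compact support. By the Riemann--Lebesgue lemma,
\begin{equation}\label{ab}
 a-b\ \text{ is the sum of a constant and a function in }C_0 .
\end{equation}
Finally, put $\gamma(x,z)=a(x)+a(-z)-a(x-z)$ and
\[
 H(z)=\gamma(z,z)=a(z)+a(-z)=\frac2{(2\pi)^d}\int_{B_1}(1-\cos\lambda\cdot z)\Re\frac1{\Psi(\lambda)}\,d\lambda\ \ge0 .
\]

\begin{prop}\label{key}
We have $\varphi\in\K$, and $b$ is Lipschitz. Uniformly in $x,y,z$,
\begin{gather}
 G\varphi_z(x)=\gamma(x,z)+O(1),\label{green}\\
 a(x)\ge-C,\qquad a(x+y)\le a(x)+a(y)+C.\label{subadd}
\end{gather}
\end{prop}

\begin{proof}
For $q>0$ write $G^{(q)}=G_{k+q}$ and $n_q=\|G^{(q)}\varphi\|<\infty$. For $h\in C_b$, formula \eqref{FK} gives
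\begin{equation}\label{UG}
 U_qh=G^{(q)}(h+kU_qh).
\end{equation}

\emph{Step 1: $n_q$ is bounded.} Apply \eqref{UG} to the partial derivatives of $\varphi$. Using $|\nabla\varphi|\le C\varphi$, $G^{(q)}k\le1$ and \eqref{crude} on $\supp k$, we get
\begin{equation}\label{lip}
 \|\nabla b_q\|\le C(1+n_q).
\end{equation}
Next apply \eqref{UG} to $\varphi_z-\varphi$:
\begin{equation}\label{ident}
 b_q-b_q(\cdot-z)=G^{(q)}\varphi_z-G^{(q)}\varphi+G^{(q)}\big(k\,(b_q-b_q(\cdot-z))\big).
\end{equation}
With \eqref{lip} this yields $\|G^{(q)}\varphi_z\|\le C(1+|z|)(1+n_q)$. Since $\varphi^r\le C\int_{|z|>r-1}\varphi(z)\varphi_z\,dz$, it follows that
\begin{equation}\label{tail}
 \|G^{(q)}\varphi^r\|\le C(1+n_q)\int_{|z|>r-1}(1+|z|)\varphi(z)\,dz .
\end{equation}
Choose $r$, independently of $q$, so that the right side is at most $(1+n_q)/2$. Then $n_q\le\|G(\varphi\1_{B_r})\|+(1+n_q)/2$, so $n_q\le C$ by Lemma \ref{cont}. Letting $q\downarrow0$ in \eqref{lip} and \eqref{tail} shows that $b$ is Lipschitz and that $\varphi\in\K$.

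\emph{Step 2: the estimates.} For $y\in\supp k$ we have $b_q(y)-b_q(y-z)=-b_q(-z)+O(1)$, uniformly in $q$ and $z$. Insert this in the last term of \eqref{ident} and let $q\downarrow0$. Since $G^{(q)}k\uparrow1$, we obtain
\[
 b(x)-b(x-z)=G\varphi_z(x)-b(-z)+O(1),
\]
which is \eqref{green} by \eqref{ab}. As $G\varphi_{-y}\ge0$, the second inequality in \eqref{subadd} follows. Lastly, \eqref{UG} gives $u_q\le n_q+\sup_{\supp k}u_q\le u_q(0)+C$. Hence $b_q\ge-C$, and so $a\ge-C$.
\end{proof}

The proposition has the following immediate consequences:
\begin{equation}\label{gam}
\begin{gathered}
 -C\le\gamma(x,z)\le H(z)+C,\qquad|\gamma(x,z)|\le C\big(1+\min(|x|,|z|)\big),\\
 \gamma(x,z-y)\le\gamma(x,z)+H(y)+C,\qquad H(x+y)\le H(x)+H(y)+C.
\end{gathered}
\end{equation}

\begin{lemma}\label{jumps}
The integrals $\int H\,dU$ and $\int H\,d\Pi$ are finite, and $L\psi\in\K$ for every $\psi\in C_c^\infty$.
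\end{lemma}
\begin{proof}
The integrals of $1-\cos\lambda\cdot y$ against $U(dy)$ and $\Pi(dy)$ are both at most $|\Psi(\lambda)|$. The first claim follows by Fubini's theorem. Let $\supp\psi\subset B_R$ and $r>R+1$. For $|x|>r$,
\[
 |L\psi(x)|=\Big|\int\psi(x+y)\Pi(dy)\Big|\le C\int_{|y|>r-R}\varphi_{-y}(x)\,\Pi(dy).
\]
By \eqref{green} and \eqref{gam}, $\|G|L\psi|^r\|\le C\int_{|y|>r-R}(1+H)\,d\Pi\to0$.
\end{proof}

\subsection{Limits at infinity}

\begin{lemma}\label{poisson}
Let $f\in C_c$, $u=Gf$ and $g=ku-f$. Then $\int g=0$, the function $u*\varphi-b*g$ is constant, and $u-u*\varphi\in C_0$.
\end{lemma}
\begin{proof}
Since $Lu=g$, we have $u=qU_qu-U_qg$. Convolving with $\varphi$ gives
\[
 u*\varphi=qU_q(u*\varphi)-u_q(0)\int g+b_q*g .
\]
As $q\downarrow0$, $u_q(0)\to\infty$ by recurrence, while the other terms stay bounded at each point. Hence $\int g=0$, and $v=u*\varphi-b*g$ is the bounded pointwise limit of $qU_q(u*\varphi)$. For bounded $h$ we have $\|qU_q(P_th-h)\|\le2qt\|h\|$. Therefore $P_tv=v$, and $v$ is constant by \eqref{liouville}.

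Formula \eqref{FK}, applied to $u_y-u$, gives
\[
 \|u_y-u\|\le\sup_{\supp k}|u_y-u|+\|G|g_y-g|\| .
\]
The right side tends to $0$ with $y$ by Lemma \ref{cont}, so $u$ is uniformly continuous. Let $|x_n|\to\infty$. Along a subsequence, $u(x_n+\cdot)$ converges locally uniformly. Since $P_tu-u=\int_0^tP_sg\,ds\in C_0$, the limit is $P_t$-invariant, hence constant. Thus $(u-u*\varphi)(x_n)\to0$ along the subsequence, which proves the last claim.
\end{proof}

By monotone convergence, the identity $\int g=0$ extends to
\begin{equation}\label{mass}
 \int k\,Gh=\int h\qquad\text{for measurable }h\ge0 .
\end{equation}

\begin{prop}\label{limits}
Under {\rm(A)}, $\gamma(x,z)\to a(-z)$ as $|x|\to\infty$ for each $z$, and $Gh$ extends continuously to $E$ for every $h\in\K$. If instead $d=1$ and $\E_0[X_1^2]<\infty$, there is an $f\in C_c$ for which $Gf$ does not extend continuously to $E$.
\end{prop}
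\begin{proof}
Suppose first that $d=1$, and put $s^2=\E_0[X_1^2]\in(0,\infty]$. Then $\lambda^2/\Psi(\lambda)\to2/s^2$ as $\lambda\to0$. For $s^2<\infty$ this holds because a recurrent process with finite variance is centred. For $s^2=\infty$ it follows from Fatou's lemma applied to $\Re\Psi(\lambda)/\lambda^2$. Since $(1-\cos\lambda z)/(\pi\lambda^2|z|)$ is an approximate identity in $\lambda$,
\begin{equation}\label{slope}
 H(z)/|z|\to2/s^2\qquad\text{as }|z|\to\infty .
\end{equation}
Moreover $b''\in C_0$ by the Riemann--Lebesgue lemma. Hence, for fixed $z$,
\begin{equation}\label{taylor}
 b(x)-b(x-z)=z\,b'(x)+o(1)\qquad\text{as }|x|\to\infty .
\end{equation}

We claim that (A) implies $\nabla b(x)\to0$ as $|x|\to\infty$. For $d=2$ this is the Riemann--Lebesgue lemma, as $|\lambda|/|\Psi|$ is integrable on $B_1$. For $d=1$, let $\eta$ be a limit point of $b'$ at infinity. By \eqref{taylor} and \eqref{subadd}, $\eta z\le a(z)+C\le H(z)+C$ for all $z\in\R$. So $\eta=0$ by \eqref{slope}.

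The claim and \eqref{ab} give $\gamma(x,z)\to a(-z)$. In the notation of Lemma \ref{poisson}, the claim also gives $b*g\in C_0$, because $\int g=0$. Thus $Gf$ has a limit at infinity for $f\in C_c$. The same holds for $h\in\K$ by uniform approximation.

Now let $d=1$ and $s^2<\infty$. Suppose that every $Gf$ with $f\in C_c$ has a limit at $\infty$. Then so does $G\varphi_z$, since $\varphi_z\in\K$. By \eqref{green} and \eqref{taylor},
\[
 |z|\,\limsup_{x\to+\infty}|b'(x)-b'(-x)|\le C\qquad\text{for all }z.
\]
So the derivative of $b(x)+b(-x)$ tends to $0$, and $H(x)=o(x)$. This contradicts \eqref{slope}.
\end{proof}

\section{Entrance from infinity, the impossible cases}\label{impossible}

Let $X$ be arbitrary. Suppose that $\infty$ is an entrance point, and let $\mathcal P_t$ be the semigroup of the extension. We show that (A) holds.

\subsection{Transient processes}
Since $\infty$ is not absorbing, $\mathcal P_tf(\infty)>0$ for some $t$ and some $f\in C_c^+$. As $\mathcal P_tf$ is continuous on $E$, there is a ball $B_r$ which $Z$, and hence $X$, hits with probability at least $c>0$ from every starting point. By the Markov property, $X$ visits $B_r$ after time $n$ with probability at least $c$, for every $n$. This is impossible if $|X_t|\to\infty$, so $X$ is recurrent.

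\subsection{Lattice and degenerate processes}
Suppose that $\Psi(\lambda)=0$ with $\lambda\ne0$. Then $e^{i\lambda\cdot Z_t}$ is constant in time. Given $\theta$ on the unit circle, let $|x_n|\to\infty$ with $e^{i\lambda\cdot x_n}=\theta$. The open set $\{y\in\R^d:e^{i\lambda\cdot y}\ne\theta\}$ is null for each $\mathcal P_t(x_n,\cdot)$, and hence for the weak limit $\mathcal P_t(\infty,\cdot)$. Two such sets cover $\R^d$. So $\infty$ is absorbing, a contradiction.

\subsection{Finite variance}
Sections \ref{killed} and \ref{estimates} now apply. We claim that
\begin{equation}\label{extend}
 G(wf)\ \text{ extends continuously to $E$ for every }f\in C(E).
\end{equation}
Kill the extended process at rate $\kappa=k/w\in C_c$. This is a bounded continuous perturbation, so the killed semigroup $\mathcal P_t^\kappa$ is again Feller on $E$. For $x\in\R^d$ we have $\mathcal P_t^\kappa1(x)\downarrow0$ by (F1). Since the process leaves $\infty$ with positive probability, also $\mathcal P_t^\kappa1(\infty)<1$ for large $t$. The open sets $\{\mathcal P_t^\kappa1<1\}$ therefore increase to the compact space $E$, and $\|\mathcal P_t^\kappa1\|<1$ for some $t$. Consequently $\int_0^\infty\mathcal P_t^\kappa f\,dt$ converges in $C(E)$. Undoing the time change shows that it equals $G(wf)$ on $\R^d$, which proves \eqref{extend}.

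Taking $f=h/w$ in \eqref{extend}, we see that $Gh$ extends continuously to $E$ for all $h\in C_c$. By Proposition \ref{limits} this rules out finite variance when $d=1$. Thus (A) holds.

\section{Entrance from infinity, the remaining cases}\label{possible}

Assume (A). To complete the proof of Theorem \ref{main} we show that entrance implies (P), that (P) implies (K), and that (K) implies entrance. We then identify the direction of entrance.

\subsection*{Idea for necessity}
The Feller property makes $Gw$ continuous on $E$, and this is (P). To obtain (K) we must exclude that a substantial amount of time is spent far away, followed by one long jump into a fixed compact set. Lemma \ref{jumps} does this.

\subsection*{Proof of necessity}
If $\infty$ is an entrance point, then $Gw\in C(E)$ by \eqref{extend}. So (P) holds with $u=Gw-Gw(\infty)$ and $g=k\,Gw$.

Now assume (P). The argument for \eqref{FK}, with monotone convergence for the term containing $w$, gives $Gw=u+G(g-ku)$. Hence $Gw\in C_b$.

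Let $\varepsilon>0$ and choose $\psi\in C_c^\infty$ with $\|u-\psi\|\le\varepsilon$. Let $B_r$ contain the supports of $g$ and $k$, and let $T$ be the first entry time of $X$ into $B_r$. There is no killing before $T$. By optional stopping,
\begin{align*}
 \E_x\Big[\int_0^Tw(X_t)\,dt\Big]=u(x)-\E_x[u(X_T)]
 &\le2\varepsilon+\big|\psi(x)-\E_x[\psi(X_T)]\big|\\
 &\le2\varepsilon+\|G|L\psi|^r\| .
\end{align*}
By Lemma \ref{jumps} we can fix $r$ so that this is at most $3\varepsilon$.

Let $\chi_n\in C_c^+$ increase to $1$. The continuous functions $G(w(1-\chi_n))=Gw-G(w\chi_n)$ decrease to $0$. By Dini's theorem the convergence is uniform on $B_r$. The strong Markov property at $T$ now gives $\|G(w(1-\chi_n))\|\le4\varepsilon$ for large $n$. This proves (K).

\subsection*{Idea for sufficiency}
We extend the resolvent of $Z$ to $E$ and apply the Hille--Yosida theorem.

\subsection*{Proof of sufficiency}
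Assume (K). The resolvent of $Z$ is $R_qf=G_{qw}(wf)$. Let $f\in C(E)$ with $0\le f\le1$. The functions $R_qf$ and $R_q(1-f)$ are lower semicontinuous on $\R^d$ with sum $1/q$, so they are continuous. By \eqref{res},
\[
 R_qf=G\big(wf+(k-qw)R_qf\big).
\]
The function in brackets is continuous and bounded in absolute value by a multiple of $w$, so it lies in $\K$. By Proposition \ref{limits}, $R_qf$ extends continuously to $E$. We thus obtain positive operators $R_q$ on $C(E)$ which satisfy the resolvent equation and $qR_q1=1$.

Let $\psi\in C_c^\infty$, and let $q$ be so large that $qw\ge k$. By \eqref{FK},
\[
 \|qR_q\psi-\psi\|\le\|G_{qw}|L\psi|\|\le\frac1q\sup_{B_r}\frac{|L\psi|}{w}+\|G|L\psi|^r\| .
\]
Let $q\to\infty$ and then $r\to\infty$, using Lemma \ref{jumps}. Since $C_c^\infty$ and the constants span a dense subspace of $C(E)$, we get $qR_qf\to f$ uniformly for all $f\in C(E)$. By the Hille--Yosida theorem, $(R_q)$ is the resolvent of a conservative Feller semigroup on $E$. By right-continuity and uniqueness of Laplace transforms, the associated process has law ${\rm P}_x$ when started at $x\in\R^d$.

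Again let $qw\ge k$. Take $f\in C(E)$ with $0\le f\le1$, $f(\infty)=1$ and $f=0$ on $B_r$. Then $R_qf\le\|Gw^r\|$ on $\R^d$, and hence at $\infty$. Letting $r\to\infty$ shows that $R_q(\infty,\{\infty\})=0$. So ${\rm P}_\infty(Z_t\in\R^d)=1$ for almost every $t$. By the Markov property and non-explosion, $Z_t\in\R^d$ for all $t>0$ almost surely. In particular $\infty$ is an entrance point.

\subsection*{The direction of entrance}
Let $d=1$, and let $\infty$ be an entrance point. Under ${\rm P}_\infty$ we have $|Z_t|\to\infty$ as $t\downarrow0$. By Blumenthal's law and symmetry, it suffices to show that the event
\[
 F=\{Z_t\ge0\text{ for all small }t>0\}
\]
has probability one if and only if $m_-<\infty$.

Let $S_r=\inf\{t>0:Z_t\in(-\infty,r)\}$. The undershoot $r-Z_{S_r}$ is not affected by the time change. By renewal theory for the ladder height process \cite{BHS,DM}, its law under ${\rm P}_x$ is tight as $x-r\to\infty$ if $m_-<\infty$, and escapes to infinity if $m_-=\infty$.

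Suppose that ${\rm P}_\infty(F)=1$ and $m_-=\infty$. Then $0<S_0<\infty$ and $Z_t\to+\infty$ as $t\downarrow0$, almost surely. For every $M$,
\[
 {\rm P}_\infty(Z_{S_0}\ge-M)=\lim_{t\downarrow0}{\rm E}_\infty\big[\1_{(t<S_0)}{\rm P}_{Z_t}(Z_{S_0}\ge-M)\big]=0 .
\]
This is impossible, since $Z_{S_0}$ is finite.

Suppose that $m_-<\infty$. The set of paths $\{S_0<\varepsilon\}$ is open in the Skorokhod topology. So, for $r>1$,
\[
 {\rm P}_\infty(S_0<\varepsilon)\le\liminf_{x\to+\infty}{\rm P}_x(S_0<\varepsilon)\le\limsup_{x\to+\infty}{\rm P}_x(Z_{S_r}<1)+\sup_{1\le y\le r}{\rm P}_y(S_0<\varepsilon).
\]
The first term on the right is small for large $r$, by tightness. For fixed $r$ the second tends to $0$ with $\varepsilon$, because $w$ is bounded below on $[0,r+1]$. Hence ${\rm P}_\infty(F)=1$. This completes the proof of Theorem \ref{main}.\qed

\section{Explicit tests}

Throughout this section (A) holds. For $f\in C_c^+$ with $f\le1/2$, Proposition \ref{key} with $f$ in place of $k$ gives $\|G_f\varphi\|<\infty$. By \eqref{compare} and translation invariance,
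\begin{equation}\label{smooth}
 G\varphi_z\le\|G_f\varphi\|\,(1+Gf_z).
\end{equation}

If $X$ is non-singular, we write $U=Q+V$, where $Q\ne0$ has a bounded density $p$ of compact support and $V$ is a measure of mass $\theta<1$. Both act on functions in the same way as $U$. This splitting is Stone's device from renewal theory \cite{Stone}.

\begin{lemma}\label{reduce}
Suppose that $X$ is non-singular or $w$ is moderate. Then {\rm(K)} holds if and only if $w$ is integrable, {\rm(T3)} holds, and
\begin{equation}\label{UI}
 \lim_{r\to\infty}\sup_x\int_{|z|>r}|\gamma(x,z)|\,w(z)\,dz=0 .
\end{equation}
\end{lemma}
\begin{proof}
For integrable $w$, \eqref{green} shows that \eqref{UI} is equivalent to $\|G(w^r*\varphi)\|\to0$.

Assume (K). Then $w$ is integrable by \eqref{mass}. Since $Uw\le Gw^r+U(w\1_{B_r})$, condition (T3) holds. Next, there is an $f\in C_c^+$ with $f\le1/2$ and
\[
 G(w^r*f)\le C\,Gw^{r-1}.
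\]
For moderate $w$, any such $f$ supported in $B_1$ will do. For non-singular $X$, take a small multiple of $y\mapsto(p*p)(-y)$ and use $GQQh\le GUUh\le4Gh$, which follows from \eqref{GU}. Integrating \eqref{smooth} against $w^r(z)dz$ now gives $\|G(w^r*\varphi)\|\to0$.

Conversely, assume the three conditions. If $w$ is moderate, then $w^r\le C\,w^{r-1}*\varphi$, and (K) follows. Let $X$ be non-singular, and let $h\ge0$ be bounded with compact support. By \eqref{GU}, $Gh\le Uh+GQh+GVh$. Iterating,
\[
 Gh\le\sum_{j<n}\big(UV^jh+GQV^jh\big)+GV^nh .
\]
By \eqref{gam} and Lemma \ref{jumps}, $\int(1+H)\,dV^{*n}\le Cn\theta^{n-1}$ for $n\ge1$. Since $h$ is bounded by a multiple of $\varphi$, \eqref{green} and \eqref{gam} give $\|GV^nh\|\to0$. Since $p\le C\varphi$, they also give
\begin{align*}
 GQV^jh&\le C\iint h(z)\,G\varphi_{z-y}\,V^{*j}(dy)\,dz\\
 &\le C\int(1+H)\,dV^{*j}\ \int h(z)(1+G\varphi_z)\,dz .
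\end{align*}
Summing over $j$, we obtain
\[
 Gh\le C\|Uh\|+C\int h+C\,G(h*\varphi),
\]
with $C$ independent of $h$. By monotone convergence this holds for $h=w^r$. The strong Markov property at the exit time from $B_r$ gives $\|Uw^r\|\le\sup_{|y|\ge r}Uw(y)$. So all three terms tend to $0$ uniformly, and (K) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We show that, for integrable $w$, \eqref{UI} is equivalent to (T1) and (T2). Recall that $\gamma(x,z)-a(-z)=a(x)-a(x-z)$ tends to $0$ as $|x|\to\infty$, for each $z$.

If \eqref{UI} holds, Fatou's lemma gives (T1). Dominated convergence on $B_r$, together with \eqref{UI}, then gives (T2). Conversely, assume (T1) and (T2). Since $\gamma\ge-C$, Scheff\'e's lemma shows that $\gamma(x,\cdot)\to a(-\,\cdot)$ in $L^1(w\,dz)$. This controls the integral in \eqref{UI} for large $|x|$. For $x$ in a compact set, $\gamma(x,z)$ is bounded by \eqref{gam}. So \eqref{UI} holds, and the first assertion follows from Lemma \ref{reduce} and Theorem \ref{main}.

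Note also that, by dominated convergence and \eqref{gam},
\begin{equation}\label{Hsuff}
 \int(1+H)\,w<\infty\qquad\Longrightarrow\qquad\text{(T1) and (T2)}.
\end{equation}

Now let $X$ be singular. Each measure $G(x,\cdot)$ is absolutely continuous with respect to a translate of $U$, and so is singular. By \eqref{mass}, $G\1_{B_r^c}$ is unbounded for every $r$. So for all $n$ and $r$ there is a compact Lebesgue-null set $F\subset B_r^c$ with $\|G\1_F\|\ge n$.

Taking bump functions around such sets, we find $h_n\in C_c^+$ with disjoint supports, lying outside $B_n$, such that
\[
 h_n\le1,\qquad\|Gh_n\|\ge n,\qquad\int(1+H)h_n\le2^{-n}.
\]
Let $w=\varphi+\sum_nh_n/n$. Then $w\in C_0$, so (T3) holds, and (T1) and (T2) hold by \eqref{Hsuff}. But $\|Gw^r\|\ge1$ for every $r$, so (K) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
By Fubini's theorem, $J(w)$ is a constant multiple of $\int Hw$. Since $\Re\Psi^{-1}>0$ on a punctured neighbourhood of $0$, the Riemann--Lebesgue lemma gives $\liminf_{|y|\to\infty}H(y)>0$. So $J(w)<\infty$ is equivalent to $\int(1+H)w<\infty$.

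(i) The first claim follows from \eqref{Hsuff}. A moderate integrable $w$ lies in $C_0$, which gives (T3). If $U$ has a bounded density, then $Uw$ is the convolution of $w\in L^1$ with a function in $L^1\cap L^\infty$, and again lies in $C_0$.

(ii) Under either hypothesis, (T1) implies $\int Hw<\infty$.

(iii) For $d=2$ we have $|a(y)-a(-y)|\le\int_{B_1}|\Im\Psi^{-1}|\,d\lambda$, which is finite by Proposition \ref{fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{test} shows that (ii) implies (i), with $\mu(dy)=H(y)dy$. Assume (i), so that $w\in\K$ if and only if $\mu(w)<\infty$. Since $\varphi\in\K$, the measure $\mu$ is locally finite.

\emph{Step 1.} There are $r$ and $C$ such that
\begin{equation}\label{dom}
 \|Gh\|\le C\mu(h)\qquad\text{for all }h\in C_c^+\text{ supported in }B_r^c .
\end{equation}
Otherwise there are $h_n\in C_c^+$, supported in $B_n^c$, with $\|Gh_n\|=1$ and $\mu(h_n)\le2^{-n}$. Then $w=\varphi+\sum_nh_n$ is continuous and $\mu$-integrable, but is not in $\K$.

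\emph{Step 2: bounded density.} By Lebesgue's differentiation theorem, there is a $y_0\notin B_r$ with $\mu(y_0+B_{2\varepsilon})\le C\varepsilon^d$ for small $\varepsilon$. Apply \eqref{dom} to a bump function at $y_0$ and use $Uh\le Gh$. This gives $U(x+B_\varepsilon)\le C\varepsilon^d$ for all $x$ and all small $\varepsilon$. Hence $U$ has a bounded density.

\emph{Step 3: balance.} Suppose that $X$ is not balanced. Then there are points $z_n$, with $|z_n|\to\infty$, such that $H_n=H(z_n)$ satisfies $H_n/(1+|a(-z_n)|)\to\infty$. After passing to a subsequence, we can find radii $r_0<r_1<\cdots$ such that
\[
 G\varphi_{z_n}(x)\le2^{-n}H_n\qquad\text{whenever }|x|\notin(r_{n-1},r_n).
\]
Indeed, given $r_{n-1}$, the bound for $|x|\le r_{n-1}$ holds once $H_n$ is large enough, by \eqref{green} and \eqref{gam}. Having chosen $z_n$ far enough along the sequence, we choose $r_n$ using $\gamma(x,z_n)\to a(-z_n)$.

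Fix $f\in C_c^+$ with $f\le1/2$, and put
\[
 w=\varphi+\sum_n\frac{f_{z_n}}{nH_n}.
\]
Each $|x|$ lies in at most one of the intervals $(r_{n-1},r_n)$, and $Gf_{z_n}\le C\,G\varphi_{z_n}\le CH_n$ everywhere. Therefore
\[
 \sum_{n\ge m}\frac{Gf_{z_n}}{nH_n}\le C\Big(2^{-m}+\frac1m\Big),
\]
and $w\in\K$. On the other hand, \eqref{dom}, \eqref{smooth} and \eqref{green} give $\mu(f_{z_n})\ge c\,Gf_{z_n}(z_n)\ge cH_n$ for large $n$. So $\mu(w)=\infty$, a contradiction.
\end{proof}

\section{Stable jump diffusions}

We prove Corollary \ref{stable}. Condition (A) holds exactly when $1\le\alpha<2$. Put $\hat\rho=1-\rho$. The ascending and descending ladder height processes are stable subordinators of indices $\alpha\rho$ and $\alpha\hat\rho$. Such a subordinator has finite mean only when its index is $1$. This gives the last column of Table \ref{T2}.

\subsection*{The case $\alpha=1$}
Here $\Re\Psi^{-1}$ is a positive multiple of $1/|\lambda|$, and $\Im\Psi^{-1}$ is a multiple of $1/\lambda$. So $a(y)=c\log(2+|y|)+O(1)$, and $X$ is balanced. The density of $X_t$ is comparable to $t/(t^2+y^2)$. Hence the density of $U$ is comparable to $\log(1/|y|)$ for $|y|\le1/2$ and is bounded elsewhere. For integrable $w$, (T3) is therefore equivalent to \eqref{local}. Theorem \ref{test} completes the proof.

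\subsection*{The case $1<\alpha<2$}
Now $1/(1+\Psi)$ is integrable, so $U$ has a bounded density, and (T1) implies (T3). Extending the integral in \eqref{defa} to all of $\R$ changes $a$ by a constant plus a function in $C_0$. This does not affect (T1) and (T2). The extended integral is a positive multiple of
\[
 \big(\sin(\pi\alpha\hat\rho)\1_{(x>0)}+\sin(\pi\alpha\rho)\1_{(x<0)}\big)|x|^{\alpha-1}.
\]
For two-sided jumps both coefficients are positive. Then $X$ is balanced, and Theorem \ref{test} gives the test $I(\R)<\infty$.

Suppose that all jumps are positive, so that $\alpha\hat\rho=1$. The other one-sided case is symmetric. Condition (T1) says that $w$ is integrable and $I(\R_+)<\infty$; assume this. The integral in (T2) then tends to $0$ as $x\to+\infty$. At $x=-r$ it is a multiple of
\[
 \int\big(r^{\alpha-1}-(r+y)_+^{\alpha-1}\big)w(y)\,dy .
\]
The part over $y>0$ tends to $0$ by dominated convergence. For $y<0$ the bracket is comparable to $r^{\alpha-2}\min(|y|,r)$. So (T2) is equivalent to
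\[
 r^{\alpha-2}\int_0^rM(s)\,ds\to0,\qquad\text{where }M(s)=\int_{-\infty}^{-s}w(y)\,dy .
\]
Since $M$ is decreasing and $\alpha<2$, this holds if and only if $r^{\alpha-1}M(r)\to0$.\qed

\appendix
\section{An integrability result for characteristic exponents}

\begin{prop}\label{fourier}
Let $\Psi$ be the exponent of a L\'evy process on $\R^d$, with no zero in $B_2\setminus\{0\}$. Then
\[
 \int_{B_1}|\lambda|^{2-d}\,\Big|\Im\frac1{\Psi(\lambda)}\Big|\,d\lambda<\infty .
\]
\end{prop}

For $d=1$ this is the condition under which Tsukada \cite{Tsu} represents the renormalised zero resolvent as $\frac1\pi\int_0^\infty\Re\frac{1-e^{i\lambda x}}{\Psi(\lambda)}d\lambda$, assuming that $1/(q+\Psi)$ is integrable for $q>0$. Takeda and Yano \cite[\S1.2]{TY} verify the condition for finite variance and leave the representation open for infinite variance. The proposition shows that it holds there too.

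\begin{proof}
Write $s=|\sin(\lambda\cdot y/2)|$ and $t=|\cos(\lambda\cdot y/2)|$. Doubling $\lambda$ replaces $s$ by $2st$. Put
\[
 M(\lambda)=2\int s^3\,\Pi(dy)\le\Re\Psi(\lambda),\qquad D(\lambda)=2\int s^4\,\Pi(dy).
\]
We have three relations:
\begin{align*}
 \tfrac14\Re\Psi(2\lambda)&=\Re\Psi(\lambda)-D(\lambda),\\
 \tfrac14|\Im\Psi(2\lambda)|&\le\tfrac12|\Im\Psi(\lambda)|+M(\lambda),\\
 \tfrac14M(2\lambda)&\ge2M(\lambda)-3D(\lambda).
\end{align*}
The first follows from the L\'evy--Khintchine formula, in which the Gaussian terms cancel. For the second, the linear terms cancel in $\Im\Psi(2\lambda)-2\Im\Psi(\lambda)$, and
\[
 |2\sin(\lambda\cdot y)-\sin(2\lambda\cdot y)|=8s^3t\le8s^3.
\]
The third follows from $t^3=(1-s^2)^{3/2}\ge1-\frac32s^2\ge1-\frac32s$.

Define
\[
 S(\lambda)=|\lambda|^{-2}\big(3\Re\Psi(\lambda)+|\Im\Psi(\lambda)|-M(\lambda)\big).
\]
Then $|\Psi(\lambda)|\le|\lambda|^2S(\lambda)\le4|\Psi(\lambda)|$, and the three relations give
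\[
 S(\lambda)-S(2\lambda)\ge\frac{|\Im\Psi(\lambda)|}{2|\lambda|^2}.
\]
Hence, for $0<|\lambda|\le1$,
\[
 \frac1{S(2\lambda)}-\frac1{S(\lambda)}\ge\frac{S(\lambda)-S(2\lambda)}{S(\lambda)^2}\ge\frac{|\lambda|^2}{32}\,\Big|\Im\frac1{\Psi(\lambda)}\Big| .
\]
Integrate over $\varepsilon<|\lambda|\le1$ against the dilation-invariant measure $|\lambda|^{-d}d\lambda$. The left side telescopes and is at most
\[
 \int_{1<|\lambda|\le2}\frac{d\lambda}{|\lambda|^d\,S(\lambda)}<\infty .
\]
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\end{document}
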